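\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{introques}{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pbw}{pbw}
\newcommand{\KK}{\Bbbk}
\newcommand{\dual}{^\vee}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\dH}{d_{\mathscr{H}}}
\newcommand{\one}{\mathbf{1}}

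\title[Polyvector fields and polydifferential operators via jets]
{Polyvector fields and polydifferential operators\\ of Lie pairs: a short proof via jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bandiera, Sti\'enon and Xu proved that the polyvector fields and the polydifferential operators of a Lie pair $(L,A)$ form $L_\infty$ algebras, unique up to isomorphisms whose linear part is the identity, and that their cohomologies are canonically Gerstenhaber algebras. We give a short proof of this theorem. The coalgebra $\cU(L)/\cU(L)\Gamma(A)$ determines two dg Lie algebras without any choice, and evaluation at its element $\one$ maps them onto the two complexes. A single Koszul argument shows that both maps are quasi-isomorphisms, and uniqueness is then formal. The resulting structures agree with the original ones.
\end{abstract}

\maketitle
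\tableofcontents

\section*{Introduction}

Deformation quantization of a manifold is governed by two differential graded Lie algebras (dglas), those of polyvector fields and of polydifferential operators \cite{Kon}. For a space such as the leaf space of a foliation, both have natural substitutes as cochain complexes, but the brackets are no longer visible. Lie pairs are the general setting for this problem.

Let $\KK$ be $\mathbb{R}$ or $\mathbb{C}$, let $M$ be a smooth manifold, and put $R=C^\infty(M,\KK)$. A \emph{Lie pair} $(L,A)$ consists of a Lie algebroid $L\to M$ over $\KK$ and a Lie subalgebroid $A\to M$. Foliations, complex manifolds and inclusions of Lie algebras all give examples. Put
\[ B=L/A,\qquad D=\frac{\cU(L)}{\cU(L)\Gamma(A)},\qquad
\cT=\bigoplus_{n\geqslant0}\Gamma(\Lambda^nB),\qquad
\cD=\bigoplus_{n\geqslant0}D^{\otimes n}, \]
with tensor powers taken over $R$. Both $\cT$ and $\cD$ are complexes of $A$-modules: the first has zero differential and the second has a Hochschild differential. Their total Chevalley--Eilenberg complexes $\Omega_A(\cT)$ and $\Omega_A(\cD)$ are dg algebras under the wedge and cup products. They are the \emph{polyvector fields} and the \emph{polydifferential operators} of the pair. Their shifts by $1$ are written $\operatorname{tot}\big(\Gamma(\Lambda^\bullet A\dual)\otimes_R\cT^\bullet_{\mathrm{poly}}\big)$ and $\operatorname{tot}\big(\Gamma(\Lambda^\bullet A\dual)\otimes_R\cD^\bullet_{\mathrm{poly}}\big)$ in \cite{BSX}. In general $B$ is not a Lie algebroid and $D$ is not an algebra, so the formulas of Schouten and Gerstenhaber do not apply.

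\begin{introques}
Do these two complexes nevertheless carry canonical brackets, at least up to homotopy?
\end{introques}

Bandiera, Sti\'enon and Xu \cite{BSX} showed that they do. They choose a splitting $B\to L$ and a torsion-free connection, and build a dg Lie algebroid over the corresponding Fedosov dg manifold. Homological perturbation gives two contractions, whose differentials and multiplicative properties are then determined. A further computation, with the isomorphism between two Fedosov dg manifolds, shows that the choices do not matter.

Our proof starts from the fact that $D$ is a coalgebra on which all of $L$ acts. It has three steps.
\begin{itemize}
\item[(i)] The Hochschild complex $\sD=\bigoplus_n\Hom_R(D,D^{\otimes n})$ of the coalgebra $D$ and the polyvector fields $\sT$ of the dual algebra $J=\Hom_R(D,R)$ carry the classical products and brackets. The action of $L$ respects them, so they pass to $\Omega_L(\sD)$ and $\Omega_L(\sT)$.
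\item[(ii)] Restricting forms to $A$ and evaluating at the class $\one\in D$ of the unit gives morphisms of dg algebras
\[ \sigma:\Omega_L(\sT)\to\Omega_A(\cT),\qquad \sigma:\Omega_L(\sD)\to\Omega_A(\cD). \]
One lemma shows that both are surjective quasi-isomorphisms.
\item[(iii)] Homotopy transfer gives the brackets. Neither $\sigma$ nor its domain involves a choice, so uniqueness requires no computation.
\end{itemize}
No connection, Fedosov iteration or dg Lie algebroid is used, and no contraction has to be computed. The outside results we need are Rinehart's Poincar\'e--Birkhoff--Witt theorem, Gerstenhaber's identities for Hochschild cochains, and the homotopy transfer theorem. All three also underlie \cite{BSX}.

The following is the main theorem of \cite{BSX}, with the class of structures in the uniqueness statement described intrinsically.

\begin{introthm}\label{thm:A}
Let $(L,A)$ be a Lie pair, and let $\sigma:\fg\to X$ be either of the two maps in \textup{(ii)}. Call an $L_\infty$ algebra structure on $X[1]$ \emph{adapted} if its unary bracket is the differential of $X$ and $\sigma$ is the linear part of an $L_\infty$ morphism from the dgla $\fg[1]$ to it.
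\begin{itemize}
\item[(1)] The cohomology $H(X)$ is canonically a Gerstenhaber algebra, with multiplication induced by the wedge or cup product.
\item[(2a)] Adapted $L_\infty$ algebra structures on $X[1]$ exist.
\item[(2b)] Any two of them are related by an $L_\infty$ isomorphism whose linear part is the identity.
\item[(2c)] The binary bracket of an adapted structure induces the bracket in \textup{(1)}. With respect to the product of $X$, it satisfies the graded Leibniz rule up to homotopy.
\end{itemize}
\end{introthm}

These are the same structures as in \cite{BSX}.

\begin{introthm}\label{thm:B}
For every splitting and torsion-free connection, the two $L_\infty$ algebra structures constructed in \cite{BSX} are adapted. In particular, the Gerstenhaber algebras of Theorem~\ref{thm:A} are those of \cite{BSX}.
\end{introthm}

Sections~\ref{sec:pairs}--\ref{sec:Linfty} prove Theorem~\ref{thm:A} and use no result of \cite{BSX}. Section~\ref{sec:comparison} proves Theorem~\ref{thm:B}.

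Let us indicate where the ideas come from. The plan of transferring brackets from a complex of $L$-forms is that of \cite{BSX}, and so is the filtration in Lemma~\ref{lem:shapiro}. That lemma is a form of Shapiro's lemma. Sti\'enon and Xu \cite{SX} proved that the Fedosov differential is the Chevalley--Eilenberg differential of the dual of $D$, written in coordinates given by a connection; our $\Omega_L(J)$ is thus their function algebra without the coordinates. For $A=0$, the jet algebra with its Grothendieck connection and its Hochschild complexes are standard tools \cite{NT,CV,CRV,BGNT}. Hochschild cochains of module coalgebras appear in \cite{Men}. What we add is the use of the coalgebra complex $\sD$ and of evaluation at $\one$, which makes the compatibility with differentials and products immediate and removes the comparison of choices. That comparison is studied further in \cite{CL}.

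Other approaches are known for parts of the theorem. For polyvector fields, Bandiera, Chen, Sti\'enon and Xu \cite{BCSX} use $L_\infty$ algebroids and Dirac structures, and obtain the stronger property that all brackets are multiderivations. Sti\'enon, Vitagliano and Xu \cite{SVX} construct an $A_\infty$ structure on $\Omega_A(D)$ from a dg Lie algebroid over $A[1]$. When $L$ is the tangent bundle, Chen, Xiang and Xu \cite{CXX} contract the polydifferential operators of $A[1]$ onto $\Omega_A(\cD)$, and they match the bracket with that of \cite{BSX} when $A$ has an integrable complement. The last two papers rely on connections, the associated Poincar\'e--Birkhoff--Witt maps, and homological perturbation.

\section{Polydifferential operators and polyvector fields of a Lie pair}\label{sec:pairs}

\subsection{Chevalley--Eilenberg complexes}

An \emph{$L$-module} is a left $\cU(L)$-module, that is, an arbitrary $R$-module with a flat $L$-connection $(l,v)\mapsto l\cdot v$. The anchor makes $R$ an $L$-module. If $V$ and $W$ are $L$-modules, so are $V\otimes_RW$ and $\Hom_R(V,W)$:
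\begin{equation}\label{eq:hom}
l\cdot(v\otimes w)=l\cdot v\otimes w+v\otimes l\cdot w,\qquad
(l\cdot f)(v)=l\cdot f(v)-f(l\cdot v).
\end{equation}
We use freely that the sections of a vector bundle form a finitely generated projective $R$-module.

Let $\sum_i\lambda_i\otimes l_i\in\Gamma(L\dual)\otimes_R\Gamma(L)$ represent the identity of $L$. For a complex $(V,\delta)$ of $L$-modules, $\Omega_L(V)$ is $\Gamma(\Lambda L\dual)\otimes_RV$ with the total degree and the differential
\begin{equation}\label{eq:CE}
d(\omega\otimes v)=d_L\omega\otimes v+\sum_i\lambda_i\wedge\omega\otimes l_i\cdot v+(-1)^{|\omega|}\omega\otimes\delta v .
\end{equation}
There are natural cochain maps
\begin{equation}\label{eq:monoidal}
\Omega_L(V)\otimes_\KK\Omega_L(W)\to\Omega_L(V\otimes_RW),\qquad
(\omega\otimes v)\otimes(\theta\otimes w)\mapsto(-1)^{|v||\theta|}\omega\wedge\theta\otimes v\otimes w,
\end{equation}
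which are associative and commute with the graded exchange of factors. In particular, an $L$-equivariant product on $V$ induces a product on $\Omega_L(V)$. The same definitions apply to $A$. We write $V[1]$ for $V$ with degrees lowered by one and the same differential, so that $\Omega_L(V[1])=\Omega_L(V)[1]$.

\subsection{Polydifferential operators}

The $L$-module $D$ is generated by $\one$, subject only to the relation $\Gamma(A)\cdot\one=0$. Hence there are unique morphisms of $L$-modules
\[ \Delta:D\to D\otimes_RD,\quad \Delta(\one)=\one\otimes\one,
\qquad\text{and}\qquad \varepsilon:D\to R,\quad\varepsilon(\one)=1. \]
They make $D$ a cocommutative coalgebra over $R$, since the axioms need only be checked on $\one$. Give $\cD^n=D^{\otimes n}$ degree $n$, with $\cD^0=R$. Then $\cD$ is a dg algebra in $A$-modules. Its product is concatenation, and its differential is
\[ \dH u=\one\otimes u+\sum_{i=1}^n(-1)^i\Delta_i(u)+(-1)^{n+1}u\otimes\one,\qquad u\in\cD^n, \]
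where $\Delta_i$ applies $\Delta$ to the $i$-th factor. The induced product on $\Omega_A(\cD)$ is the cup product.

Let $q:L\to B$ be the projection. Let $D_k\subset D$ be the $R$-span of the elements $l_1\cdots l_j\cdot\one$ with $j\leqslant k$, and put $D_{-1}=0$. The next fact is well known; see \cite{LSX}.

\begin{lemma}\label{lem:pbw}
The rule $q(l_1)\cdots q(l_k)\mapsto l_1\cdots l_k\cdot\one$ defines an isomorphism of graded coalgebras $\Gamma(SB)\to\gr D$, where $\Gamma(SB)$ has the shuffle coproduct.
\end{lemma}

\begin{proof}
Rinehart's theorem \cite[Theorem~3.1]{Rin} states that the natural map $\Gamma(SL)\to\gr\cU(L)$ is an isomorphism of algebras. So our map is well defined and onto. It respects coproducts because $\Delta$ is $L$-equivariant.

Injectivity can be checked locally. Take a frame $b_1,\dots,b_r,a_1,\dots,a_s$ of $L$ in which the $a_i$ form a frame of $A$. The ordered monomials $b^Ia^K$ are a basis of the left $R$-module $\cU(L)$, and the elements $b^Ia^Ka_i$ span $\cU(L)\Gamma(A)$. Now $a^Ka_i$ is an $R$-linear combination of monomials $a^{K'}$ with $K'\neq0$, and for $f\in R$ the product $b^If$ is an $R$-linear combination of monomials $b^{I'}$. Hence $\cU(L)\Gamma(A)$ is the span of the $b^Ia^K$ with $K\ne0$. The elements $b^I\cdot\one$ with $|I|\leqslant k$ are therefore a basis of $D_k$.
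\end{proof}

Each $D_k/D_{k-1}$ is thus projective, and $D\cong\bigoplus_k\Gamma(S^kB)$ as a filtered $R$-module.

\subsection{Polyvector fields}

We regard $\Gamma(B)$ as a submodule of $D$ through $q(l)\mapsto l\cdot\one$. For $a\in\Gamma(A)$ we have $a\cdot l\cdot\one=[a,l]\cdot\one$. So $\Gamma(B)$ is stable under $A$, which acts on it by the Bott connection. This action extends by derivations to the exterior algebra $\cT$, in which $\cT^n=\Gamma(\Lambda^nB)$ has degree $n$. The induced product on $\Omega_A(\cT)$ is the wedge product.

\section{The jet algebra of a Lie pair}\label{sec:jets}

\subsection{Weak Gerstenhaber algebras}

The following terminology lets us treat both cases together.

\begin{definition}
A \emph{weak Gerstenhaber algebra} is a dg associative algebra $V$ with a dgla structure on the complex $V[1]$, such that the cochain maps
\begin{align}
V\otimes V&\to V, & x\otimes y&\mapsto xy-(-1)^{|x||y|}yx,\label{eq:comm}\\
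V[1]\otimes V\otimes V&\to V, & x\otimes y\otimes z&\mapsto[x,yz]-[x,y]z-(-1)^{(|x|-1)|y|}y[x,z]\label{eq:leib}
\end{align}
are null-homotopic. It is \emph{$L$-equivariant} if $V$ is a complex of $L$-modules and the product, the bracket and some choice of the two homotopies are $R$-multilinear and $L$-equivariant.
\end{definition}

The cohomology of a weak Gerstenhaber algebra is a Gerstenhaber algebra.

\begin{lemma}\label{lem:forms}
If $V$ is an $L$-equivariant weak Gerstenhaber algebra, then $\Omega_L(V)$ is a weak Gerstenhaber algebra.
\end{lemma}

\begin{proof}
Extend the product of $V$ and the bracket of $V[1]$ using \eqref{eq:monoidal}. Since \eqref{eq:monoidal} is associative and symmetric, we obtain a dg algebra and a dgla, and their maps \eqref{eq:comm} and \eqref{eq:leib} are the extensions of those of $V$. An $R$-linear $L$-equivariant homotopy $h$ extends to $\omega\otimes v\mapsto(-1)^{|\omega|}\omega\otimes h(v)$. This extension anticommutes with the sum of the first two terms of \eqref{eq:CE}, so it is again a homotopy.
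\end{proof}

\subsection{Jets}

For an $R$-module $E$, let $F^k\subset\Hom_R(D,E)$ consist of the maps that vanish on $D_{k-1}$, and let $\ev(f)=f(\one)$. By Lemma~\ref{lem:pbw}, this decreasing filtration is complete and
\[ F^k/F^{k+1}=\Gamma(S^kB\dual)\otimes_RE. \]
We pair $SB\dual$ with $SB$ so that the transpose of multiplication by $b\in\Gamma(B)$ is the derivation $\partial_b$.

\begin{definition}
A \emph{jet extension} of an $A$-module $E$ is an $L$-module structure on the $R$-module $\Hom_R(D,E)$ such that
\begin{itemize}
\item[(J1)] $\ev$ is $A$-equivariant;
\item[(J2)] $(l\cdot f)(x)=-f(l\cdot x)$ for all $l\in\Gamma(L)$, $f\in F^{k+1}$ and $x\in D_k$.
\end{itemize}
\end{definition}

If $E$ is an $L$-module, then \eqref{eq:hom} is a jet extension of $E$, because $\Gamma(A)\cdot\one=0$.

The \emph{jet algebra} is $J=\Hom_R(D,R)$, with the product $\varphi\psi=(\varphi\otimes\psi)\Delta$. It is a complete filtered commutative $R$-algebra on which $L$ acts by continuous derivations, and $\gr J=\Gamma(SB\dual)$ by Lemma~\ref{lem:pbw}. Any $R$-linear section of $F^1J\to\Gamma(B\dual)$ extends to a morphism of complete filtered algebras
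\begin{equation}\label{eq:coord}
\Gamma(\hat SB\dual)=\prod_k\Gamma(S^kB\dual)\longrightarrow J .
\end{equation}
It is the identity on associated graded algebras, hence an isomorphism. We use it only to check properties of objects defined without it.

\subsection{Fiberwise polyvector fields}

Let $\fv$ be the $J$-module of continuous $R$-linear derivations of $J$, and let $\sT=\Lambda_J\fv$, with zero differential. The Schouten bracket makes $\sT$ a Gerstenhaber algebra: it is the biderivation given on generators by the commutator on $\fv$ and by $[\xi,\varphi]=\xi(\varphi)$. The rule
\[ (l\cdot\xi)(\varphi)=l\cdot\xi(\varphi)-\xi(l\cdot\varphi) \]
makes $\fv$ an $L$-module. The actions on $J$ and $\fv$ satisfy the Leibniz rule for the $J$-module structure, the commutator and the pairing $\xi(\varphi)$. They therefore extend to an action on $\sT$ by derivations of both the product and the bracket. So $\sT$ is an $L$-equivariant weak Gerstenhaber algebra, with zero homotopies.

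\begin{proposition}\label{prop:T}
There is a canonical morphism of graded algebras $\ev:\sT\to\cT$. Each $\sT^n$ is isomorphic to a jet extension of $\cT^n$, by an isomorphism under which this morphism is evaluation at $\one$.
\end{proposition}

\begin{proof}
Fix an isomorphism \eqref{eq:coord}. A continuous $R$-linear derivation is freely determined by its restriction to $\Gamma(B\dual)$. Hence $\fv\cong J\otimes_R\Gamma(B)$ and
\[ \sT^n\cong J\otimes_R\cT^n=\Hom_R(D,\cT^n). \]
Evaluation at $\one$ is then an algebra morphism $\ev:\sT\to\cT$. On $J$ it is $\varphi\mapsto\varphi(\one)$. It sends $\xi=\sum\varphi_i\partial_{b_i}\in\fv$ to $b=\sum\varphi_i(\one)b_i$. For $\varphi\in J$, both $(\partial_{b_i}\varphi)(\one)$ and $\varphi(b_i)$ are the linear term of $\varphi$ paired with $b_i$. So $b\in\Gamma(B)\subset D$ is characterized by
\[ (\xi\varphi)(\one)=\varphi(b)\qquad\text{for all }\varphi\in J. \]
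This shows that $\ev$ is independent of \eqref{eq:coord}.

It suffices to check (J1) on the generators $J$ and $\fv$. We know it for $J$. For $\xi$ and $b$ as above and $a\in\Gamma(A)$,
\[ \big((a\cdot\xi)\varphi\big)(\one)=a\cdot\big((\xi\varphi)(\one)\big)-\big(\xi(a\cdot\varphi)\big)(\one)
=a\cdot\big(\varphi(b)\big)-(a\cdot\varphi)(b)=\varphi(a\cdot b), \]
so $\ev(a\cdot\xi)=a\cdot b$.

For (J2), write $f\in F^{k+1}$ as $\sum\varphi_ie_i$ with $\varphi_i\in F^{k+1}J$ and $e_i\in\cT^n$. Then $l\cdot f=\sum(l\cdot\varphi_i)e_i+\sum\varphi_i(l\cdot e_i)$. The second sum vanishes on $D_k$, because $F^{k+1}J$ is an ideal. At $x\in D_k$, the first sum equals $-\sum\varphi_i(l\cdot x)e_i=-f(l\cdot x)$.
\end{proof}

\subsection{Fiberwise polydifferential operators}

We recall the classical structure on the Hochschild cochains of an associative $\KK$-algebra with multiplication $\mu$. For cochains $f$ and $g$ of arities $m$ and $n$, let $f\circ_ig$ be the insertion of $g$ in the $i$-th argument of $f$. Put
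\begin{equation}\label{eq:ops}
\begin{gathered}
f\smile g=(\mu\circ_2g)\circ_1f,\qquad f\star g=\sum_{i=1}^m(-1)^{(m-i)(n-1)}f\circ_ig,\\
[f,g]=f\star g-(-1)^{(m-1)(n-1)}g\star f,\qquad\delta=[\mu,-].
\end{gathered}
\end{equation}

\begin{theorem}[\cite{Ger}, {\cite[\S\S1.2 and 2.1]{GV}}]\label{thm:G}
With these operations, the Hochschild cochains form a weak Gerstenhaber algebra. The homotopies for \eqref{eq:comm} and \eqref{eq:leib} are signed sums of the operations $x\circ_iy$ and $(x\circ_jz)\circ_iy$ with $i<j$, respectively.\footnote{To pass from the signs of \cite{GV} to \eqref{eq:ops}, multiply cochains of arity $n$ by $(-1)^{n(n-1)/2}$ and negate the differential. The identities are formal consequences of the associativity of insertion and of $\mu$, and they hold in arity $0$ as well.}
\end{theorem}

Now let $\sD^n=\Hom_R(D,D^{\otimes n})$ for $n\geqslant0$, with the $L$-action \eqref{eq:hom}. It is a jet extension of $\cD^n$. Define operations on $\sD=\bigoplus_n\sD^n$ by \eqref{eq:ops}, with
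\[ \mu=\Delta,\qquad f\circ_ig=\big(\id^{\otimes(i-1)}\otimes\, g\otimes\id^{\otimes(m-i)}\big)f . \]

\begin{proposition}\label{prop:D}
These operations make $\sD$ an $L$-equivariant weak Gerstenhaber algebra, and $\ev:\sD\to\cD$ is a morphism of dg algebras.
\end{proposition}

\begin{proof}
Send $f\in\sD^n$ to its transpose, the Hochschild cochain of $J$ given by
\begin{equation}\label{eq:transpose}
f^\top(\varphi_1,\dots,\varphi_n)=(\varphi_1\otimes\dots\otimes\varphi_n)f .
\end{equation}
This map is injective because $D$ is projective. It preserves each $\circ_i$ and sends $\Delta$ to the multiplication of $J$. So the identities of Theorem~\ref{thm:G} hold in $\sD$, with homotopies given by the same formulas. All the operations and homotopies are built from $\Delta$ and the $\circ_i$. They are equivariant because $l\cdot\Delta=0$ and the $\circ_i$ are $R$-bilinear and $L$-equivariant.

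Written out, the product is $f\smile g=(f\otimes g)\Delta$, and for $f\in\sD^n$,
\[ \delta f=(\id\otimes f)\Delta+\sum_{i=1}^n(-1)^i\Delta_if+(-1)^{n+1}(f\otimes\id)\Delta . \]
Since $\Delta(\one)=\one\otimes\one$, we get $(f\smile g)(\one)=f(\one)\otimes g(\one)$ and $(\delta f)(\one)=\dH\big(f(\one)\big)$.
\end{proof}

\section{\texorpdfstring{$L_\infty$}{L-infinity} algebra structures}\label{sec:Linfty}

\subsection{A Shapiro lemma}

Whenever $\ev$ is defined, we put $\sigma(\omega\otimes f)=\omega|_A\otimes\ev(f)$.

\begin{lemma}\label{lem:shapiro}
If $V=\Hom_R(D,E)$ is a jet extension of an $A$-module $E$, then $\sigma:\Omega_L(V)\to\Omega_A(E)$ is a surjective cochain map with acyclic kernel.
\end{lemma}

\begin{proof}
By (J1), $\sigma$ is a cochain map. It is onto because $\ev$ and the restriction of forms are onto. Let $N$ be its kernel. Put $F^k=V$ for $k<0$, and filter $\Omega_L(V)$ by
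\[ G^m\Omega^p_L(V)=\Gamma(\Lambda^pL\dual)\otimes_RF^{m-p}. \]
In degree $p$ this filtration is complete, $G^p$ is the whole space, and $G^{p+1}\subset N$.

By (J2), a section $l$ maps $F^{k+1}$ into $F^k$ and acts on $\gr V=\Gamma(SB\dual)\otimes_RE$ as $-\partial_{q(l)}\otimes\id$. Hence the second term of \eqref{eq:CE} preserves $G^m$. The first term maps $G^m$ into $G^{m+1}$, and the third is absent. The associated graded complex is therefore
\[ \Gamma(\Lambda L\dual\otimes SB\dual)\otimes_RE,\qquad\text{with differential }-\kappa\otimes\id,\quad\kappa=\sum_i\lambda_i\wedge\partial_{q(l_i)}. \]

Split $L\cong A\oplus B$ as a vector bundle. Then $\gr N$ is the sum of the terms
\[ \Gamma(\Lambda A\dual\otimes\Lambda^jB\dual\otimes S^kB\dual)\otimes_RE\qquad\text{with }j+k>0, \]
and $\kappa$ is the de Rham differential of polynomial forms along the fibers of $B$. Let $\eta$ be contraction with the Euler vector field of these fibers. It is $R$-linear and preserves $j+k$ and $m$. Cartan's formula gives $\kappa\eta+\eta\kappa=j+k$. So $\gr N$ is acyclic.

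Let $z\in N$ be a cocycle of degree $p$. Using the acyclicity of $\gr N$ repeatedly, we find $y_m\in N\cap G^m$ of degree $p-1$, for $m\geqslant p$, such that $z-d(y_p+\dots+y_m)\in G^{m+1}$. By completeness, $\sum_my_m$ converges to some $y\in N$, and $z=dy$.
\end{proof}

\begin{proposition}\label{prop:model}
Let $\sigma:\fg\to X$ be $\Omega_L(\sT)\to\Omega_A(\cT)$ or $\Omega_L(\sD)\to\Omega_A(\cD)$. Then $\fg$ is a weak Gerstenhaber algebra, and $\sigma$ is a surjective morphism of dg algebras with acyclic kernel. Both $\fg$ and $\sigma$ depend only on $(L,A)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:forms} gives the structure on $\fg$. By Propositions~\ref{prop:T} and~\ref{prop:D}, $\ev$ is an $A$-equivariant morphism of dg algebras, so $\sigma$ is a morphism of dg algebras. Apply Lemma~\ref{lem:shapiro} to each $\sT^n$ or $\sD^n$. It shows that $\sigma$ is onto and that its kernel is a first-quadrant double complex with exact rows, hence acyclic. The definitions of $\sT$, $\sD$ and $\ev$ involve no choice.
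\end{proof}

\subsection{Existence and uniqueness}

We use homotopy transfer in the following form; see the Transfer Theorem in the introduction of \cite{Ber}.

\begin{theorem}\label{thm:HTT}
Let $\mathfrak{h}$ be a dgla over $\KK$ and $Y$ a complex. Let $\sigma:\mathfrak{h}\to Y$ and $\tau:Y\to\mathfrak{h}$ be cochain maps with $\sigma\tau=\id$ and $\tau\sigma$ homotopic to $\id$. Then $Y$ has an $L_\infty$ algebra structure, with its differential as unary bracket, for which $\sigma$ and $\tau$ are the linear parts of $L_\infty$ morphisms.
\end{theorem}

Recall also that an $L_\infty$ morphism with invertible linear part is an isomorphism.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) By Proposition~\ref{prop:model}, $H(\fg)$ is a Gerstenhaber algebra and $H(\sigma):H(\fg)\to H(X)$ is an isomorphism of algebras, both independent of any choice. Transport the bracket along $H(\sigma)$.

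(2a) An acyclic complex of vector spaces is contractible, and it is a direct summand of every complex containing it. Applied to $\ker\sigma$, this gives a cochain map $\tau:X\to\fg$ with $\sigma\tau=\id$ and $\tau\sigma$ homotopic to $\id$. Theorem~\ref{thm:HTT} yields an adapted structure $\ell$ on $X[1]$, together with an $L_\infty$ morphism $\tau_\infty:(X[1],\ell)\rightsquigarrow\fg[1]$ with linear part $\tau$.

(2b) Let $\ell'$ be any adapted structure, and let $\sigma'_\infty:\fg[1]\rightsquigarrow(X[1],\ell')$ have linear part $\sigma$. Then $\sigma'_\infty\tau_\infty:(X[1],\ell)\rightsquigarrow(X[1],\ell')$ has linear part $\sigma\tau=\id$, so it is an isomorphism. Any two adapted structures can thus be compared through $\ell$.

(2c) The linear part of an $L_\infty$ morphism preserves binary brackets up to homotopy. So the binary bracket of an adapted structure induces the bracket of (1). Form the cochain map \eqref{eq:leib} from this binary bracket and the product of $X$. By (1) and the K\"unneth formula, it induces zero in cohomology. Over a field, such a map is null-homotopic.
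\end{proof}

\section{Comparison with the Fedosov construction}\label{sec:comparison}

We first recall how the structures of \cite{BSX} are defined. A splitting $B\to L$ and a torsion-free $L$-connection on $B$ determine an isomorphism of filtered coalgebras $\pbw:\Gamma(SB)\to D$ \cite{LSX}. It sends $1$ to $\one$ and restricts to our inclusion on $\Gamma(B)$. Use it to identify $D$ with $\Gamma(SB)$ and $J$ with $\Gamma(\hat SB\dual)$; the latter identification is an instance of \eqref{eq:coord}. By \cite[Theorem~4.7]{SX}, the Fedosov vector field $Q$ then becomes the differential of $\Omega_L(J)$.

The Fedosov dgla $\fg_F[1]$ consists of the $L$-forms with values in formal vertical polyvector fields, or in formal vertical polydifferential operators, on $B$. It carries the Schouten or the Gerstenhaber bracket. Its differential is $[Q,-]$, to which the Hochschild differential is added in the second case. (Some signs in the Gerstenhaber bracket are left implicit in \cite{BSX}. We take those of \eqref{eq:ops}, for which $[\mu,-]$ is the Hochschild differential.) The projection $\sigma_\natural:\fg_F\to X$ restricts forms to $A$ and takes the constant term of the coefficient in $\hat SB\dual$. The $L_\infty$ structure $\ell_F$ of \cite{BSX} is obtained by transfer along a contraction with this projection. It therefore comes with an $L_\infty$ morphism $\tau^F_\infty:(X[1],\ell_F)\rightsquigarrow\fg_F[1]$ whose linear part is a section of $\sigma_\natural$.

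\begin{proof}[Proof of Theorem~\ref{thm:B}]
We construct a morphism of dglas $\iota:\fg_F[1]\to\fg[1]$ with $\sigma\iota=\sigma_\natural$. Since $Q$ is the differential of $\Omega_L(J)$, the operator $[Q,-]$ is the Chevalley--Eilenberg differential for the natural action of $L$ on multilinear operators on $J$. For polyvector fields, this says that $\fg_F=\Omega_L(\sT)$ and $\sigma_\natural=\sigma$, and we take $\iota=\id$.

A formal vertical polydifferential operator is a sum, convergent in the filtration of $J$, of operators
\[ (\varphi_1,\dots,\varphi_n)\mapsto\varphi\cdot\partial_{s_1}(\varphi_1)\cdots\partial_{s_n}(\varphi_n),\qquad\varphi\in J,\quad s_i\in\Gamma(SB). \]
Here $\partial_s$ is the transpose of multiplication by $s$ in $\Gamma(SB)$. In Sweedler notation, this operator is the transpose \eqref{eq:transpose} of the element
\[ x\mapsto\sum\varphi(x_{(0)})\;s_1x_{(1)}\otimes\dots\otimes s_nx_{(n)} \]
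of $\sD^n$, whose value at $\one$ is $\varphi(\one)\,s_1\otimes\dots\otimes s_n$. Transposition is injective and respects the insertions, the multiplication $\mu$ and the action of $L$. This gives $\iota$, and the value at $\one$ shows that $\sigma\iota=\sigma_\natural$.

Now let $\ell$ be adapted, and let $\sigma_\infty:\fg[1]\rightsquigarrow(X[1],\ell)$ have linear part $\sigma$. The $L_\infty$ morphism $\Phi=\sigma_\infty\,\iota\,\tau^F_\infty$ from $(X[1],\ell_F)$ to $(X[1],\ell)$ has the identity as its linear part. So $\Phi^{-1}\sigma_\infty$ has linear part $\sigma$, and $\ell_F$ is adapted. The statement on cohomology follows from Theorem~\ref{thm:A}(2c).
\end{proof}

\end{document}
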